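\documentclass[12pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Not}[Theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{On the coassociativity of the comultiplication linking
$SU_q(2)$, $\widetilde{E}_q(2)$ and $\widetilde{SU}_q(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent De Commer showed that the comultiplications of $SU_q(2)$,
$\widetilde{E}_q(2)$ and $\widetilde{SU}_q(1,1)$ are the diagonal corners of one
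coassociative comultiplication on a $3\times 3$ linking von Neumann algebra. We give a
short direct proof. The Clebsch-Gordan coefficients of all three quantum groups are
expressed through one ${}_1\varphi_1$-function, and the theorem reduces to one
transformation formula for this function, which follows from the $q$-Gauss sum. Only
bounded operators appear, and none of the three comultiplications is assumed to be
coassociative. In particular, we obtain a short proof of coassociativity for the quantum
group of Koelink and Kustermans.
\end{abstract}

\noindent \emph{Mathematics subject classification}: 20G42; 46L67; 33D15; 33D80

\section*{Introduction}

\noindent The von Neumann algebras of $SU_q(2)$, $\widetilde{E}_q(2)$ and
$\widetilde{SU}_q(1,1)$ have the same shape, and in each case the comultiplication is
implemented by an explicit unitary. In \cite{DeC1}, De Commer used the three unitaries
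together to define a comultiplication on a linking algebra, and proved that it is
coassociative. The result is a quantum groupoid connecting the duals of the three quantum
groups. The purpose of this paper is to prove his theorem directly from the formulas for
the unitaries.

\medskip
\noindent We first recall the objects involved. Throughout, $0<q<1$ and $\tau=q^2$. All
shifted factorials are in base $\tau$, so
\[
(a)_n=\prod_{k=0}^{n-1}(1-\tau^ka),\qquad (a_1,\ldots,a_m)_n=(a_1)_n\cdots(a_m)_n,
\qquad n\in\N\cup\{\infty\},
\]
where $\N=\{0,1,2,\ldots\}$.

\subsection*{The three quantum groups}

\begin{Not}
Put $I_+=\N$, $I_0=\Z$ and $I_-=\{p_+\mid p\in\Z\}\sqcup\{p_-\mid p\in\Z,\ p<0\}$, and let
$I=I_-\sqcup I_0\sqcup I_+$. An element $\bp=p_\rho$ of $I$ has a \emph{value} $p\in\Z$
and a \emph{sign} $\rho$, where the elements of $I_0$ and $I_+$ are given the sign $+$. A
triple $(\bp,\bv,\bw)=(p_\rho,v_\nu,w_\omega)$ is \emph{admissible} if its entries lie in
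the same $I_\mu$ and $\rho=\nu\omega$.
\end{Not}

\begin{Def}\label{DefP}
Write
\[
\Psi(a;b;z)=\sum_{n=0}^\infty\frac{(a)_n(b\tau^n)_\infty}{(\tau)_n}\,
(-1)^n\tau^{\binom n2}z^n .
\]
On the admissible triples in $I_+$, $I_0$ and $I_-$ respectively, define
\begin{align*}
P^+(p,v,w)&=\frac{(-q)^{p-w}q^{(p-w)(v-w)}\,(\tau^{w+1})_\infty^{1/2}}
{(\tau)_\infty\,(\tau^{p+1},\tau^{v+1})_\infty^{1/2}}\,
\Psi(\tau^{v+1};\tau^{v-w+1};\tau^{p-w+1}),\\
P^0(p,v,w)&=\frac{(-q)^{p-w}q^{(p-w)(v-w)}}{(\tau)_\infty}\,
\Psi(0;\tau^{v-w+1};\tau^{p-w+1}),\\
P^-(p_\rho,v_\nu,w_\omega)&=\frac{(-\rho q)^{p-w}}{\sqrt2}\,\nu^{v+1}
q^{\frac12(p+v-w)(p+v-w+1)}\,
\frac{(-\rho\tau^{-p},-\nu\tau^{-v})_\infty^{1/2}}
{(\tau,-\tau)_\infty\,(-\omega\tau^{-w})_\infty^{1/2}}\\
&\qquad\cdot\Psi(-\nu\tau^{v+1};\nu\omega\tau^{v-w+1};\rho\omega\tau^{p-w+1}).
\end{align*}
Let $P$ be the real function on $I^3$ which is given by these formulas on admissible
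triples and is zero elsewhere.
\end{Def}

\noindent The definition of the comultiplications rests on the following known
orthogonality relations.

\begin{Prop}\label{PropOrth}
Let $\mu\in\{-,0,+\}$ and $\Hs_\mu=l^2(I_\mu)\otimes l^2(\Z)$. The vectors
\[
\xi^\mu_{r,s,\bp,t}=\sum_{\substack{\bv,\bw\in I_\mu\\ v-w=t}}P(\bp,\bv,\bw)\,
e_{\bv}\otimes e_{r+p-w}\otimes e_{\bw}\otimes e_{s-p+v},
\qquad r,s,t\in\Z,\ \bp\in I_\mu,
\]
form an orthonormal basis of $\Hs_\mu\otimes\Hs_\mu$.
\end{Prop}

\noindent For $\mu=+$ these are the orthogonality and dual orthogonality relations of the
Wall polynomials \cite{Koo}, and for $\mu=0$ those of the ${}_1\varphi_1$ $q$-Bessel
functions \cite{KS}; see also \cite[Section 3]{DK}. For $\mu=-$ the statement is
\cite[Proposition 3.2]{KK}, which builds on \cite{CKK}. Our normalizations are those of
\cite{DeC1}, whose Appendix A compares them with the original ones. We thus have unitaries
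\[
W_\mu:\Hs_\mu\otimes\Hs_\mu\to l^2(\Z^2)\otimes\Hs_\mu,\qquad
\xi^\mu_{r,s,\bp,t}\mapsto e_{(r,s)}\otimes e_{\bp}\otimes e_t .
\]
Let $\Ls(\Z)$ be the von Neumann algebra generated by the shift $S:e_n\mapsto e_{n+1}$ on
$l^2(\Z)$. For $\mu=+,0,-$, the algebra $B(l^2(I_\mu))\bar\otimes\Ls(\Z)$ with the map
$X\mapsto W_\mu^*(1\otimes X)W_\mu$ describes $SU_q(2)$, $\widetilde{E}_q(2)$ and
$\widetilde{SU}_q(1,1)$ respectively. The first two are due to Woronowicz
\cite{Wor1,Wor2}, the third to Koelink and Kustermans \cite{KK}.

\subsection*{The linking algebra and its comultiplication}

\noindent Let $\Hs=\Hs_-\oplus\Hs_0\oplus\Hs_+=l^2(I)\otimes l^2(\Z)$ and
$Q=B(l^2(I))\bar\otimes\Ls(\Z)$. Then $Q$ is a $3\times3$ matrix algebra with corners
$\Ls(\mu,\mu')=B(l^2(I_{\mu'}),l^2(I_\mu))\bar\otimes\Ls(\Z)$, and $\Delta_Q$ is defined
on each corner by
\[
\Delta_Q(X)=W_\mu^*(1\otimes X)W_{\mu'},\qquad X\in\Ls(\mu,\mu').
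\]
Equivalently, $\Delta_Q(X)=W^*(1\otimes X)W$ for all $X\in Q$, where
$W:\Hs\otimes\Hs\to l^2(\Z^2)\otimes\Hs$ is the coisometry which equals $W_\mu$ on
$\Hs_\mu\otimes\Hs_\mu$ and vanishes on $\Hs_\mu\otimes\Hs_{\mu'}$ for $\mu\neq\mu'$. On
the standard basis,
\begin{equation}\label{EqW}
W(e_{\bv}\otimes e_i\otimes e_{\bw}\otimes e_j)=\sum_{\bp\in I}P(\bp,\bv,\bw)\,
e_{(i-p+w,\;j+p-v)}\otimes e_{\bp}\otimes e_{v-w}.
\end{equation}
So $W$ turns the shifts in $i$ and $j$ into shifts of $l^2(\Z^2)$, and $\Delta_Q(X)$
commutes with both. Since $\Ls(\Z)$ is maximal abelian, $\Delta_Q$ is a normal, non-unital
$^*$-homomorphism into $Q\bar\otimes Q$.

\begin{Theorem}[De Commer \cite{DeC1}]\label{TheoMain}
We have $(\Delta_Q\otimes\iota)\Delta_Q=(\iota\otimes\Delta_Q)\Delta_Q$.
\end{Theorem}

\subsection*{Earlier proofs, and the method of recoupling}

\noindent The corner $\Ls(-,-)$ was treated in \cite[Section 5]{KK}, and the authors
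describe its coassociativity as the hardest result of their paper. The only proof of the
whole theorem known to us is the one in \cite{DeC1}. It applies the theory of projective
corepresentations \cite{DeC3} to the action of $SU_q(2)$ on the quantum projective plane,
finds the spectral decomposition of that action, and takes the part concerning
$\widetilde{E}_q(2)$ from \cite{DeC2}. Three summation formulas then identify the
resulting comultiplications with $\Delta_Q$.

\medskip
\noindent We compare the two sides of the theorem instead. Each is of the form
$X\mapsto V^*(1\otimes X)V$, where the matrix entries of $V$ are products of two values
of $P$. We show that the two operators $V$ differ by a unitary which commutes with
$1\otimes Q$. After a Fourier transform, this unitary is multiplication by
$\overline{E}/E$, where $E$ is a $q$-exponential which is \emph{the same for all three
quantum groups}. What makes the verification short is clearing the denominator $E$. The
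required relation then becomes an equality of two rapidly convergent one-sided series. It
holds for complex values of the parameters, so one computation covers all $\mu$ and all
signs.

\medskip
\noindent Several ingredients have appeared before. Groenevelt \cite{Gro1,Gro2} showed
that the recoupling coefficients for threefold tensor products of representations of the
function algebra of $SU_q(2)$ are $q$-Bessel functions. De Commer and Koelink \cite{DK}
derived the corresponding identity for Wall polynomials from the linking groupoid, and
sketched an inductive verification. These results are essentially the case $\mu=+$ of
Proposition \ref{PropRec}. The symmetry in Proposition \ref{PropSym} is known, see
\cite[Section 3]{KK} and \cite[Section 3]{DK}; we prove it because the signs matter. The
symmetry of the double series in Appendix \ref{ApA} is Hall's ${}_3\varphi_2$
transformation \cite[(III.10)]{GR}. Our contribution is to obtain the recoupling relation
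for all three quantum groups at once, and to deduce the theorem from it.

\medskip
\noindent Proposition \ref{PropOrth} is needed to state the theorem, but the proof uses
only its consequence $\|W\|\leq1$. The only other results we quote are the classical sums
(\ref{EqEuler}) and (\ref{EqGauss}) below.

\bigskip
\emph{Contents of the paper}

\medskip
\noindent In \emph{the first section}, we write the three functions $P^\mu$ in a common
form and prove their symmetry. In \emph{the second section}, we prove the recoupling
relation and Theorem \ref{TheoMain}. \emph{Appendix \ref{ApA}} contains the proof of the
transformation formula used in the second section.

\bigskip
\emph{Conventions and notations}

\medskip
\noindent In formulas, the symbols $-,0,+$ stand for the numbers $-1,0,1$. We write
$\binom n2=n(n-1)/2$ for all $n\in\Z$. The standard basis vectors of an $l^2$-space are
$e_i$, and the matrix units are $e_{ij}$. The unit circle $\T$ carries its normalized
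Lebesgue measure.

\medskip
\noindent We use Euler's sum and its finite version \cite[(II.2), (II.4)]{GR},
\begin{equation}\label{EqEuler}
(z)_\infty=\sum_{n=0}^\infty\frac{\tau^{\binom n2}(-z)^n}{(\tau)_n},\qquad\qquad
(z)_N=\sum_{n=0}^N\frac{(\tau)_N\,\tau^{\binom n2}(-z)^n}{(\tau)_n(\tau)_{N-n}},
\end{equation}
and the $q$-Gauss sum \cite[(II.8)]{GR} in the form
\begin{equation}\label{EqGauss}
\frac{(\alpha z,\beta z)_\infty}{(z)_\infty}
=\sum_{n=0}^\infty\frac{(\alpha,\beta)_n}{(\tau)_n}\,(\tau^n\alpha\beta z)_\infty\,z^n,
\qquad \alpha,\beta\in\C,\ |z|<1.
\end{equation}
The case $\beta=0$ of (\ref{EqGauss}) is the $q$-binomial theorem.

\section{A common form for the Clebsch-Gordan coefficients}

\noindent Fix $\mu\in\{-,0,+\}$.

\begin{Not}\label{NotF}
For $x,y\in\C$ and $z\in\C\setminus\{0\}$, put
\[
F(x,y,z)=\Psi(\mu\tau y;\,\tau y/z;\,\tau x/z).
\]
For $\bp=p_\rho\in I_\mu$, put $x_{\bp}=\rho\tau^p$, and define $h(\bp)>0$ by
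\[
h(\bp)=\frac{1}{(\tau)_\infty\,(\mu\tau^{p+1})_\infty^{1/2}}\quad(\mu=0,+),\qquad\quad
h(\bp)=\frac{q^{\frac12p(p+1)}(-\rho\tau^{-p})_\infty^{1/2}}{\sqrt2\,(\tau,-\tau)_\infty}
\quad(\mu=-).
\]
\end{Not}

\noindent Since
$\binom{p+v-w+1}{2}=(p-w)(v-w)+\binom{p+1}2+\binom{v+1}2-\binom{w+1}2$, the three
formulas of Definition \ref{DefP} become one: for an admissible triple
$(\bp,\bv,\bw)=(p_\rho,v_\nu,w_\omega)$ in $I_\mu$,
\begin{equation}\label{EqP}
P(\bp,\bv,\bw)=\nu^{v+1}(-\rho q)^{p-w}q^{(p-w)(v-w)}\,
\frac{h(\bp)h(\bv)}{h(\bw)}\,F(x_{\bp},x_{\bv},x_{\bw}).
\end{equation}
From the definition of $h$ we also get, whenever $p_\rho$ and $(p+1)_\rho$ lie in $I_\mu$,
\begin{equation}\label{Eqh}
h((p+1)_\rho)^2=\rho\,(1-\mu\rho\tau^{p+1})\,h(p_\rho)^2 .
\end{equation}

\begin{Lem}\label{LemF}
\begin{enumerate}
\item[(i)] Let $\sum_Ng_Ns^N$ be the Taylor series of
$(\mu\tau xys)_\infty/(xs,ys)_\infty$ at $s=0$. Then
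\[
F(x,y,z)=\sum_{N=0}^\infty\tau^{\binom{N+1}2}(-z)^{-N}g_N .
\]
In particular, $F(x,y,z)=F(y,x,z)$.
\item[(ii)] If $\mu z\in\{1,\tau,\tau^2,\ldots\}$ and one of $\mu x,\mu y$ lies in
$\{\tau^{-1},\tau^{-2},\ldots\}$, then $F(x,y,z)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Expanding $(\tau^{n+1}y/z)_\infty$ by (\ref{EqEuler}) gives the absolutely convergent
series
\[
F(x,y,z)=\sum_{n,k\geq0}\frac{(\mu\tau y)_nx^n}{(\tau)_n}\,\frac{y^k}{(\tau)_k}\,
\tau^{\binom{n+k+1}2}(-z)^{-n-k}.
\]
Now collect the terms with $n+k=N$ and use the $q$-binomial theorem.

\smallskip
(ii) By (i) we may assume $\mu y=\tau^v$ and $\mu z=\tau^w$ with $v<0\leq w$. The $n$-th
term of the series defining $F$ contains the product
$(\tau^{v+1})_n(\tau^{n+v-w+1})_\infty$. The first factor is zero if $n+v\geq0$, and the
second is zero if $n+v<0$.
\end{proof}

\begin{Prop}\label{PropSym}
For every admissible triple $(\bp,\bv,\bw)=(p_\rho,v_\nu,w_\omega)$,
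\[
P(\bp,\bv,\bw)=\nu^{v+1}(-q)^{p-w}P(\bw,\bv,\bp).
\]
\end{Prop}

\begin{proof}
Write $(x,y,z)=(x_{\bp},x_{\bv},x_{\bw})$.

\smallskip
Suppose first that $\nu=+$, so $\rho=\omega$. The claim is unchanged when $\bp$ and $\bw$
are exchanged, so we may assume $j=w-p\geq0$. In the series
$F(x,y,z)=F(y,x,z)=\Psi(\mu\tau x;\tau^{1-j};\tau y/z)$ the terms with $n<j$ vanish.
Substituting $n=j+k$ gives
\[
F(x,y,z)=(\mu\tau x)_j\,(-y/z)^j\,\tau^{\binom{j+1}2}\,F(y,z,x).
\]
Here $F(y,z,x)=F(z,y,x)$ and $y/z=\rho\tau^{v-w}$, while
$(\mu\tau x)_j=\rho^jh(\bw)^2/h(\bp)^2$ by (\ref{Eqh}). So (\ref{EqP}) gives
\[
P(\bp,\bv,\bw)=\rho^jq^{j(v-p)}\,\frac{h(\bw)h(\bv)}{h(\bp)}\,F(z,y,x)
=(-q)^{-j}P(\bw,\bv,\bp).
\]

Suppose now that $\nu=-$, so $\mu=-$ and $\omega=-\rho$. Then $\mu\tau y=\tau^{-N}$ with
$N=-v-1\geq0$, and the series for $F(x,y,z)$ stops at $n=N$. Insert in it
\begin{align*}
(\tau^{-N})_n&=(-1)^n\tau^{\binom n2-Nn}\,(\tau)_N/(\tau)_{N-n},\\
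(-\tau^{n-N}/z)_\infty&=(-1/z)_\infty\,z^{n-N}\tau^{-\binom{N-n+1}2}(-\tau z)_{N-n},
\end{align*}
and expand $(-\tau z)_{N-n}$ by (\ref{EqEuler}). The result is
\[
F(x,y,z)=(-1/z)_\infty\,z^{-N}\tau^{-\binom{N+1}2}\sum_{n+k\leq N}
\frac{(\tau)_N\,\tau^{\binom{n+1}2+\binom{k+1}2}}{(\tau)_n(\tau)_k(\tau)_{N-n-k}}\,x^nz^k,
\]
and the last sum is symmetric in $x$ and $z$. Further, $(-1/z)_\infty$ is a constant
multiple of $q^{-w(w+1)}h(\bw)^2$, and $z^{-N}=\omega^{v+1}q^{2w(v+1)}$. Hence (\ref{EqP})
takes the form
\[
P(\bp,\bv,\bw)=\omega^{p-w+v+1}q^p\cdot q^{v(p+w)-pw}\,h(\bp)h(\bw)\,\Sigma_v(x,z),
\]
with $\Sigma_v$ a symmetric polynomial depending only on $v$. Comparing with the same
formula for $P(\bw,\bv,\bp)$, and using $\omega=-\rho$, we find
$P(\bp,\bv,\bw)=(-1)^{p-w+v+1}q^{p-w}P(\bw,\bv,\bp)$.
\end{proof}

\section{Recoupling and coassociativity}

\begin{Not}\label{NotAB}
Given $\bp,\bv_1,\bv_2,\bv_3\in I$, put $r=p-v_1+v_2-v_3$, and for $t\in\Z$ put
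\begin{align*}
A(t)&=\sum_{\bu\in I,\ u=v_3+t}P(\bp,\bu,\bv_3)\,P(\bu,\bv_1,\bv_2),\\
B(t)&=\sum_{\bu\in I,\ u=v_1-t}P(\bp,\bv_1,\bu)\,P(\bu,\bv_2,\bv_3).
\end{align*}
\end{Not}

\noindent By admissibility, each sum has at most one non-zero term. By (\ref{EqW}) we have
$\sum_{\bu}P(\bu,\bv,\bw)^2\leq1$ for all $\bv,\bw$. So $A,B\in l^2(\Z)$, and we can form
$\widehat A(\zeta)=\sum_tA(t)\zeta^t$ and $\widehat B(\zeta)=\sum_tB(t)\zeta^t$ in
$L^2(\T)$.

\begin{Prop}\label{PropRec}
For almost all $\zeta\in\T$,
\[
(-q^{r+1}\zeta)_\infty\,\widehat A(\zeta)=(-q^{r+1}\bar\zeta)_\infty\,\widehat B(\zeta).
\]
\end{Prop}

\begin{proof}
By (\ref{EqEuler}), we have to show that for all $t\in\Z$,
\begin{equation}\label{EqRec}
\sum_{n=0}^\infty\frac{q^{n(n+r)}}{(\tau)_n}\,A(t-n)
=\sum_{n=0}^\infty\frac{q^{n(n+r)}}{(\tau)_n}\,B(t+n).
\end{equation}
Let $\rho,\nu_1,\nu_2,\nu_3$ be the signs of $\bp,\bv_1,\bv_2,\bv_3$. We may assume that
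these four elements lie in the same $I_\mu$ and that $\rho=\nu_1\nu_2\nu_3$, since
otherwise $A=B=0$. Put
\[
(a,b,c,d)=(x_{\bp},x_{\bv_1},x_{\bv_2},x_{\bv_3}),\qquad
y_t=\nu_1\nu_2\tau^{v_3+t},\qquad z_t=\nu_2\nu_3\tau^{v_1-t},
\]
so that $y_tz_t=bd$. We claim that for all $t\in\Z$,
\begin{equation}\label{EqAB}
A(t)=G(t)\,F(c,b,y_t)F(y_t,a,d),\qquad B(t)=G(t)\,F(a,b,z_t)F(z_t,c,d),
\end{equation}
with the same factor $G(t)=C\,\nu_1^t\,q^{t^2+t(p-v_1-v_2+v_3)}$ in both formulas, where
\[
C=\nu_1^{v_3+1}\nu_2^{v_2+1}(-\rho q)^{p-v_3}q^{(v_1-v_3)(v_2-v_3)}\,
\frac{h(\bp)h(\bv_1)h(\bv_2)}{h(\bv_3)}.
\]

For $A(t)$, the relevant $\bu$ has value $u=v_3+t$ and sign $\nu_1\nu_2$. If
$\bu\in I_\mu$, then (\ref{EqP}) gives
\begin{align*}
P(\bp,\bu,\bv_3)&=(\nu_1\nu_2)^{u+1}(-\rho q)^{p-v_3}q^{(p-v_3)t}\,
\frac{h(\bp)h(\bu)}{h(\bv_3)}\,F(y_t,a,d),\\
P(\bu,\bv_1,\bv_2)&=\nu_2^{v_2-u}q^{(v_2-u)(v_1-u)}\,
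\frac{h(\bv_2)h(\bv_1)}{h(\bu)}\,F(c,b,y_t),
\end{align*}
where we used Lemma \ref{LemF}(i) in the first line and Proposition \ref{PropSym} in the
second. For $B(t)$, the relevant $\bu$ has value $u=v_1-t$ and sign
$\nu_2\nu_3=\rho\nu_1$. If $\bu\in I_\mu$, then (\ref{EqP}) gives
\begin{align*}
P(\bp,\bv_1,\bu)&=\nu_1^{v_1+1}(-\rho q)^{p-u}q^{(p-u)t}\,
\frac{h(\bp)h(\bv_1)}{h(\bu)}\,F(a,b,z_t),\\
P(\bu,\bv_2,\bv_3)&=\nu_2^{v_2+1}(-\rho\nu_1q)^{u-v_3}q^{(u-v_3)(v_2-v_3)}\,
\frac{h(\bu)h(\bv_2)}{h(\bv_3)}\,F(z_t,c,d).
\end{align*}
Multiplying the two lines in each case, we obtain (\ref{EqAB}).

If the relevant $\bu$ is not in $I_\mu$, the left hand side of the formula in
(\ref{EqAB}) is zero, and so is the right hand side, by Lemma \ref{LemF}(ii). Indeed,
there are two possibilities. If $\mu=+$ and $u<0$, the second factor $F$ vanishes, as
$v_3\geq0$. If $\mu=-$ and $\bu=u_-$ with $u\geq0$, the first factor $F$ vanishes, as one
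of its first two arguments comes from an element of $I_-$ of sign $-$. This proves
(\ref{EqAB}) for all $t$.

Now $c/y_t=\nu_1\tau^{v_2-v_3-t}$ and $a/z_t=\nu_1\tau^{p-v_1+t}$, whence
\[
q^{n(n+r)}G(t-n)=G(t)\,\tau^{n^2}(c/y_t)^n,\qquad
q^{n(n+r)}G(t+n)=G(t)\,\tau^{n^2}(a/z_t)^n .
\]
Also $y_{t-n}=\tau^{-n}y_t$ and $z_{t+n}=\tau^{-n}z_t$. In the notation of Proposition
\ref{PropK}, the two sides of (\ref{EqRec}) are therefore $G(t)K(c,b,a,d;y_t)$ and
$G(t)K(a,b,c,d;z_t)$. As $y_t=bd/z_t$, that proposition says that they are equal.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoMain})]
Let $V_1:\Hs^{\otimes3}\to l^2(\Z^4)\otimes\Hs$ be obtained by applying $W$ to the first
two copies of $\Hs$, and then to the two copies of $\Hs$ which remain. The two factors
$l^2(\Z^2)$ are placed in front, in the order in which they arise. Define $V_2$ in the
same way, starting with the last two copies of $\Hs$. Then for $X\in Q$,
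\begin{equation}\label{EqV}
(\Delta_Q\otimes\iota)\Delta_Q(X)=V_1^*(1\otimes X)V_1,\qquad
(\iota\otimes\Delta_Q)\Delta_Q(X)=V_2^*(1\otimes X)V_2 .
\end{equation}
Take a basis vector $\varepsilon=e_{\bv_1}\otimes e_{i_1}\otimes e_{\bv_2}\otimes
e_{i_2}\otimes e_{\bv_3}\otimes e_{i_3}$, and put
\[
\alpha=i_1+v_2-v_3,\qquad \beta=i_2+v_3-v_1,\qquad \gamma=i_3+v_1-v_2 .
\]
Applying (\ref{EqW}) twice, we find
\begin{align*}
V_1\varepsilon&=\sum_{\bp,t}A(t)\,
e_{(\alpha-t,\;\beta+t,\;-r,\;\gamma+r-t)}\otimes e_{\bp}\otimes e_t,\\
V_2\varepsilon&=\sum_{\bp,t}B(t)\,
e_{(\beta+t,\;\gamma-t,\;\alpha-r-t,\;r)}\otimes e_{\bp}\otimes e_t,
\end{align*}
where $A$, $B$ and $r$ depend on $\bp$ as in Notation \ref{NotAB}. Permuting the basis of
$l^2(\Z^4)$ does not affect (\ref{EqV}). So we may compose $V_1$ with
$(k,l,m,n)\mapsto(k,l,m+n,-m)$ and $V_2$ with $(k,l,m,n)\mapsto(m+n,k,l,n)$, after which
the first tensor factor is $e_{(\alpha-t,\beta+t,\gamma-t,r)}$ in both sums.

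Next, identify $l^2(\Z^4)\otimes\Hs$ with $l^2(\Z^4)\otimes l^2(I)\otimes L^2(\T)$ by the
unitary
\[
e_{(\alpha-t,\;\beta+t,\;\gamma-t,\;r)}\otimes e_{\bp}\otimes e_t\ \mapsto\
e_{(\alpha,\beta,\gamma,r)}\otimes e_{\bp}\otimes\zeta^t
\qquad(\alpha,\beta,\gamma,r,t\in\Z,\ \bp\in I).
\]
Then
\[
V_1\varepsilon=\sum_{\bp}e_{(\alpha,\beta,\gamma,r)}\otimes e_{\bp}\otimes\widehat A,
\qquad
V_2\varepsilon=\sum_{\bp}e_{(\alpha,\beta,\gamma,r)}\otimes e_{\bp}\otimes\widehat B .
\]
For $r\in\Z$, the function $U_r(\zeta)=(-q^{r+1}\bar\zeta)_\infty/(-q^{r+1}\zeta)_\infty$
is defined and has modulus one on $\T\setminus\{-1\}$. Hence
\[
U:\ e_{(\alpha,\beta,\gamma,r)}\otimes e_{\bp}\otimes f\ \mapsto\
e_{(\alpha,\beta,\gamma,r)}\otimes e_{\bp}\otimes U_rf
\]
is a unitary, and Proposition \ref{PropRec} says that $V_1=UV_2$.

The von Neumann algebra $1\otimes Q$ is generated by the operators
$1\otimes e_{\bp\bp'}\otimes1$ with $\bp,\bp'\in I$, and by $1\otimes1\otimes S$. Under our
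identification, the former act on the factor $l^2(I)$ only. The latter replaces
$(\alpha,\beta,\gamma,r)$ by $(\alpha+1,\beta-1,\gamma+1,r)$ and multiplies by $\zeta$.
All of them commute with $U$. Therefore
\[
V_1^*(1\otimes X)V_1=V_2^*U^*(1\otimes X)UV_2=V_2^*(1\otimes X)V_2
\qquad\textrm{for all }X\in Q,
\]
which by (\ref{EqV}) is the theorem.
\end{proof}

\noindent\emph{Remark:} The number $U_r(\zeta)$ is the value at $q^{r+1}\zeta$ of the
quantum exponential function which Woronowicz introduced for $\widetilde{E}_q(2)$
\cite{Wor3}. The proof shows that this one function relates the two bracketings for all
three quantum groups, and this is why the off-diagonal corners of $Q$ need no separate
argument.

\appendix

\section{A transformation formula for basic hypergeometric functions}\label{ApA}

\noindent We fix $\mu\in\{-,0,+\}$ and keep the function $F$ of Notation \ref{NotF}. Of
the results above, only Lemma \ref{LemF}(i) is used here.

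\begin{Prop}\label{PropK}
For $a,c\in\C$ and $b,d,z\in\C\setminus\{0\}$, the series
\[
K(a,b,c,d;z)=\sum_{n=0}^\infty\frac{\tau^{n^2}(a/z)^n}{(\tau)_n}\,
F(a,b,\tau^{-n}z)\,F(\tau^{-n}z,c,d)
\]
converges absolutely, and
\[
K(a,b,c,d;z)=K(c,b,a,d;bd/z).
\]
\end{Prop}

\begin{proof}
Estimating the series for $F$ termwise and using (\ref{EqEuler}), we get
\[
|F(x,y,z)|\leq(-\tau|y|,\,-\tau|y/z|,\,-\tau|x/z|)_\infty .
\]
So the $n$-th term of $K$ is bounded by $M^{n+1}\tau^{n^2/2}$, with $M$ locally uniform in
the parameters. Hence $K$ converges, and both sides of the identity are holomorphic in
$d\in\C\setminus\{0\}$. We may therefore assume that $|d|$ is so large that
$R=(\tau/|bd|)^{1/2}$ satisfies $R\max\{|a|,|b|,|c|\}<1$.

\smallskip
Let $s$ run over the circle $|s|=R$, and put $s'=\tau/(bds)$. Then $s\mapsto s'$ is an
involution of this circle. For a continuous function $f$ on the circle, with Fourier series
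$\sum_{N\in\Z}f_Ns^N$, consider the $q$-Borel transform
\[
L_z[f]=\sum_{N\in\Z}\tau^{\binom{N+1}2}(-z)^{-N}f_N .
\]
Since $|f_N|\leq R^{-N}\|f\|_\infty$, the functional $L_z$ is continuous for the supremum
norm. Checking on the monomials $s^N$, we see that
\begin{equation}\label{EqL}
L_z[f(s')]=L_{bd/z}[f(s)].
\end{equation}

Put $g(s)=(\mu\tau abs)_\infty/(as,bs)_\infty$, which is holomorphic on a neighbourhood of
the disc $|s|\leq R$. For $n,m\in\N$, Lemma \ref{LemF}(i) and the identity
$\binom{N+k+1}2=\binom{N+1}2+\binom{k+1}2+Nk$, taken with $k=n-m$, give
\[
L_z[s^{n-m}g(\tau^ms)]
=\tau^{\binom{n+1}2}(-z)^{-n}F(a,b,\tau^{-n}z)\cdot\tau^{\binom m2}(-\tau^{-n}z)^m .
\]
Multiply this by
\[
\frac{\tau^{\binom n2}(-a)^n}{(\tau)_n}\cdot
\frac{(\mu\tau c)_m(\tau^{m+1}c/d)_\infty}{(\tau)_m}\,(\tau/d)^m
\]
and sum over $m$ and then over $n$. On the right, the sum over $m$ is the series defining
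$F(\tau^{-n}z,c,d)$, so the total is $K(a,b,c,d;z)$. On the left, the double series inside
$L_z$ converges absolutely and uniformly, because $|\tau/(ds)|=|bs'|<1$. Its sum over $n$
produces the factor $(as)_\infty$, by (\ref{EqEuler}). Thus
\begin{equation}\label{EqKH}
K(a,b,c,d;z)=L_z[H_{a,c}],
\end{equation}
where
\[
H_{a,c}(s)=\sum_{m=0}^\infty\frac{(\mu\tau c,\,as)_m}{(\tau)_m}\,(bs')^m\,
\frac{(\mu\tau^{m+1}abs,\ \tau^{m+1}c/d)_\infty}{(\tau^mbs)_\infty}.
\]
Expand the last fraction by the $q$-Gauss sum (\ref{EqGauss}), with $\alpha=\mu\tau a$,
$\beta=cs'$ and argument $\tau^mbs$. This gives the absolutely convergent double series
\[
H_{a,c}(s)=\sum_{m,l\geq0}
\frac{(\mu\tau c,\,as)_m\,(bs')^m}{(\tau)_m}\;
\frac{(\mu\tau a,\,cs')_l\,(bs)^l}{(\tau)_l}\;
\tau^{ml}\,(\mu\tau^{m+l+2}ac/d)_\infty .
\]
Exchanging $m$ and $l$ shows that $H_{a,c}(s)=H_{c,a}(s')$. Our assumption on $R$ is
symmetric in $a$ and $c$ and does not involve $z$, so (\ref{EqL}) and (\ref{EqKH}) yield
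\[
K(a,b,c,d;z)=L_z[H_{c,a}(s')]=L_{bd/z}[H_{c,a}]=K(c,b,a,d;bd/z).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKK} N. Ciccoli, E. Koelink and T.H. Koornwinder, $q$-Laguerre polynomials and big
$q$-Bessel functions and their orthogonality relations, \emph{Methods Appl. Anal.}
\textbf{6} (1999), arXiv:math/9805023.

\bibitem{DeC1} K. De Commer, On a correspondence between $SU_q(2)$, $\widetilde{E}_q(2)$ and
$\widetilde{SU}_q(1,1)$, \emph{Comm. Math. Phys.} \textbf{304} (2011), arXiv:1004.4307.

\bibitem{DeC2} K. De Commer, On a Morita equivalence between the duals of quantum $SU(2)$
and quantum $\widetilde{E}(2)$, \emph{Adv. Math.} \textbf{229} (2012), arXiv:0912.4350.

\bibitem{DeC3} K. De Commer, Comonoidal W$^*$-Morita equivalence for von Neumann bialgebras,
\emph{J. Noncommut. Geom.} \textbf{5} (2011), arXiv:1004.0824.

\bibitem{DK} K. De Commer and E. Koelink, A $q$-Hankel transform associated to the quantum
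linking groupoid for the quantum $SU(2)$ and $E(2)$ groups, \emph{Proc. Amer. Math. Soc.}
\textbf{143} (2015), arXiv:1308.2859.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, second edition,
Cambridge University Press (2004).

\bibitem{Gro1} W. Groenevelt, Coupling coefficients for tensor product representations of
quantum $SU(2)$, \emph{J. Math. Phys.} \textbf{55} (2014), arXiv:1405.5782.

\bibitem{Gro2} W. Groenevelt, $3nj$-symbols and identities for $q$-Bessel functions,
\emph{Ramanujan J.} \textbf{47} (2018), arXiv:1612.09196.

\bibitem{KK} E. Koelink and J. Kustermans, A locally compact quantum group analogue of the
normalizer of $SU(1,1)$ in $SL(2,\C)$, \emph{Comm. Math. Phys.} \textbf{233} (2003),
arXiv:math/0105117.

\bibitem{Koo} T.H. Koornwinder, The addition formula for little $q$-Legendre polynomials and
the $SU(2)$ quantum group, \emph{SIAM J. Math. Anal.} \textbf{22} (1991), 295--301.

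\bibitem{KS} T.H. Koornwinder and R.F. Swarttouw, On $q$-analogues of the Fourier and Hankel
transforms, \emph{Trans. Amer. Math. Soc.} \textbf{333} (1992), 445--461.

\bibitem{Wor1} S.L. Woronowicz, Twisted $SU(2)$ group. An example of a non-commutative
differential calculus, \emph{Publ. Res. Inst. Math. Sci.} \textbf{23} (1987), 117--181.

\bibitem{Wor2} S.L. Woronowicz, Unbounded elements affiliated with C$^*$-algebras and
non-compact quantum groups, \emph{Comm. Math. Phys.} \textbf{136} (1991), 399--432.

\bibitem{Wor3} S.L. Woronowicz, Operator equalities related to the quantum $E(2)$ group,
\emph{Comm. Math. Phys.} \textbf{144} (1992), 417--428.

\end{thebibliography}

\end{document}
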